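\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\D}{\mathbf D}
\newcommand{\EE}{\mathbf E}\newcommand{\HH}{\mathbf H}\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}\newcommand{\PP}{\mathbf P}\newcommand{\Sb}{\mathbf S}
\newcommand{\T}{\mathbf T}\newcommand{\U}{\mathbf U}\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathcal F}
\newcommand{\fF}{\mathfrak F}\newcommand{\fG}{\mathfrak G}\newcommand{\fH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}\newcommand{\ii}{\mathrm i}
\newcommand{\toP}{\xrightarrow{\ \mathbb P\ }}
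\DeclareMathOperator{\E}{\mathbb E}\DeclareMathOperator{\Pb}{\mathbb P}
\DeclareMathOperator{\one}{\mathds 1}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A CRITERION FOR THE SEMICIRCLE LAW]{\bf A CRITERION FOR THE SEMICIRCLE LAW FOR
RANDOM MATRICES WITH MARTINGALE ENTRIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric random matrices whose entries, exposed one at a time in an
arbitrary and possibly adaptive order, are asymptotically negligible martingale
differences. No moment condition is imposed, and the conditional variances may depend
on the past in any way. We prove that Wigner's semicircle law holds if and only if,
after deleting $o(n)$ rows and columns, the normalized row sums of squares are close
to one on average. More generally, whenever the spectral distribution is tight, it is
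approximated by the solution of the quadratic vector equation built from the observed
squared entries. For bounded entries and rows we obtain a polynomial rate which does
not depend on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a real symmetric random matrix $\X_n=\{X_{ij}\}_{i,j=1}^n$, whose law may
depend on $n$ in any way, and put $\W=n^{-1/2}\X_n$. For a symmetric matrix $\A$ with
eigenvalues $\lambda_1,\dots,\lambda_n$ we write
$$
\F^{\A}(x)=\frac1n\sum_{i=1}^n\one(\lambda_i\le x),
\qquad\text{and we put}\quad
G(x)=\frac1{2\pi}\int_{-\infty}^x\sqrt{(4-t^2)_+}\,dt .
$$
The convergence of $\E\F^{\W}$ to $G$ for independent entries goes back to
Wigner~\cite{Wig}. Pastur~\cite{Pas} obtained the semicircle law for independent
centered entries of unit variance under Lindeberg's condition
\begin{equation}\label{eq:lind}
\Lambda_n(\tau):=\frac1{n^2}\sum_{i,j=1}^n\E X_{ij}^2\one(|X_{ij}|\ge\tau\sqrt n)\to0
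\quad\text{for all }\tau>0,
\end{equation}
and G\"otze and Tikhomirov~\cite{GT} replaced independence by a condition of
martingale type. G\"otze, Naumov and Tikhomirov~\cite{GNT} allowed different variances
$\sigma_{ij}^2$. Let $\fF^{(i,j)}$ be generated by all entries other than
$X_{ij}=X_{ji}$, and let $B_i^2=n^{-1}\sum_j\sigma_{ij}^2$. They proved that
$\E\F^{\W}\to G$ if~\eqref{eq:lind} holds, $\max_iB_i$ is bounded, and
\begin{gather}
\E(X_{ij}|\fF^{(i,j)})=0,\qquad
\frac1{n^2}\sum_{i,j=1}^n\E|\E(X_{ij}^2|\fF^{(i,j)})-\sigma_{ij}^2|\to0,\label{eq:gnt1}\\
\frac1n\sum_{i=1}^n|B_i^2-1|\to0.\label{eq:gnt2}
\end{gather}

Their conjecture that the bound on $\max_iB_i$ is superfluous was confirmed by
Chin~\cite{Chin}. For independent entries Chin also showed that~\eqref{eq:gnt2} is
necessary when the numbers $B_i^2$ are uniformly integrable, and he extended this to
infinite variances. Merlev\`ede, C.~Peligrad and M.~Peligrad~\cite{MPP} conditioned
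only on the lexicographic past. They compared $\X_n$ with a Gaussian matrix, assuming
that the average variance is bounded and that the conditional variances given the
distant past are close to the constants $\sigma_{ij}^2$. For covariance matrices
Adamczak~\cite{Ada} used instead a law of large numbers for the squared entries,
together with conditioning as in~\eqref{eq:gnt1} and bounded moments of all orders.

In this paper we give a necessary and sufficient condition for the semicircle law for
martingale entries. We condition only on the past, in any order, and we assume nothing
about the size, the concentration or the mixing of the conditional variances.

Let $N=n(n+1)/2$. Suppose that we are given a filtration
$\fF_0\subset\dots\subset\fF_N$ and a possibly random enumeration $e_1,\dots,e_N$ of
the pairs $\{i,j\}$, $1\le i\le j\le n$, such that
$$
e_k\text{ is }\fF_{k-1}\text{-measurable},\qquad
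w_k:=W_{e_k}\text{ is }\fF_k\text{-measurable}.
$$
We say that $w_k$ is \emph{exposed} at step $k$. Our two standing conditions are
\begin{align}
&\frac1n\sum_{k=1}^N\big|\E(w_k\one(|w_k|\le1)|\fF_{k-1})\big|^2\toP0;\label{eq:C1}\\
&\frac1n\sum_{k=1}^N\Pb(|w_k|>\tau|\fF_{k-1})\toP0\quad\text{for all }\tau>0.\label{eq:C2}
\end{align}
They are conditional versions of the assumptions used in~\cite{Chin}.

By a \emph{profile} we mean a symmetric matrix with nonnegative entries. Two random
profiles $\Sb$ and $\V$ are attached to $\W$:
$$
S_{ij}=W_{ij}^2,\qquad V_{e_k}=\E(w_k^2\one(|w_k|\le1)|\fF_{k-1}).
$$
For $J\subset\{1,\dots,n\}$ let $\A^J$ be the matrix $\A$ with the entries outside
$J\times J$ replaced by zeros. For a profile $\T$ put
$$
\rho(\T)=\min_J\frac1n\Big(|J^c|+\sum_{i\in J}\Big|\sum_{j\in J}T_{ij}-1\Big|\Big).
$$
Our main result is the following criterion.

\begin{theorem}\label{th:main}
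Under conditions~\eqref{eq:C1} and~\eqref{eq:C2} the following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_x|\E\F^{\W}(x)-G(x)|\to0$;
\item[(b)] $\sup_x|\F^{\W}(x)-G(x)|\toP0$;
\item[(c)] $\rho(\Sb)\toP0$;
\item[(d)] $\rho(\V)\toP0$.
\end{enumerate}
\end{theorem}

Conditions (c) and (d) are counterparts of the conditions in the martingale central
limit theorems of McLeish~\cite{McL} and Brown~\cite{Bro}. No uniform integrability is
required, so the necessity part goes beyond~\cite{Chin} even for independent entries.

Suppose now that the $w_k$ are square integrable martingale differences
satisfying~\eqref{eq:lind}, and put $\hat\sigma_{e_k}^2=n\E(w_k^2|\fF_{k-1})$. The left
hand sides of~\eqref{eq:C1} and~\eqref{eq:C2} then have expectations at most
$\Lambda_n(1)$ and $\tau^{-2}\Lambda_n(\tau)$. Also
$n^{-1}\E\sum_{i,j}|V_{ij}-\hat\sigma_{ij}^2/n|\le2\Lambda_n(1)$. Taking
$J=\{1,\dots,n\}$ in (c) and (d) we get the next statement.

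\begin{theorem}\label{th:lind}
Let the $w_k$ be square integrable, let $\E(w_k|\fF_{k-1})=0$, and
assume~\eqref{eq:lind}. If
$$
\frac1n\sum_{i=1}^n\Big|\frac1n\sum_{j=1}^nX_{ij}^2-1\Big|\toP0
\qquad\text{or}\qquad
\frac1n\sum_{i=1}^n\Big|\frac1n\sum_{j=1}^n\hat\sigma_{ij}^2-1\Big|\toP0,
$$
then $\sup_x|\F^{\W}(x)-G(x)|\toP0$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:lind} contains the main theorem of~\cite{GNT}, also in the form
without the bound on $\max_iB_i$. Indeed, take any fixed order and the natural
filtration. Then $\fF_{k-1}\subset\fF^{(i,j)}$ for $e_k=\{i,j\}$, so~\eqref{eq:gnt1}
gives the martingale property and
$n^{-2}\sum_{i,j}\E|\hat\sigma_{ij}^2-\sigma_{ij}^2|\to0$. It remains to
use~\eqref{eq:gnt2}.
\end{remark}

\begin{example}
The deletion in the definition of $\rho$ cannot be omitted; compare~\cite{Chin}. Let
$X_{ij}=\pm\sigma_{ij}$ with independent fair signs, where $\sigma_{ij}^2=\sqrt n$ if
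$\min(i,j)\le\sqrt n$ and $\sigma_{ij}^2=1$ otherwise. Then $B_i^2\to2$ for
$i>\sqrt n$. Nevertheless $\rho(\Sb)\to0$, and the semicircle law holds.
\end{example}

To describe other limits we use the quadratic vector equation, which governs matrices
with independent entries and a deterministic variance profile~\cite{Gir}. We need the
following facts, see~\cite[Theorem~2.1]{AEK}. For a profile $\T$ and $\im z>0$ the
system
\begin{equation}\label{eq:qve}
-\frac1{m_i}=z+\sum_{j=1}^nT_{ij}m_j,\qquad \im m_i>0,\qquad 1\le i\le n,
\end{equation}
has a unique solution. Each $m_i(z)$ is the Stieltjes transform of a symmetric
probability measure on $[-2\sqrt K,2\sqrt K]$, where $K$ is the largest row sum
of~$\T$. We denote by $G^{\T}$ the distribution function of the average of these $n$
measures. By uniqueness and the bound $|m_i|\le1/\im z$, the solution is continuous
in~$\T$. If all row sums equal one, then $G^{\T}=G$.

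Let $L$ denote the L\'evy distance. The next theorem says that the spectral
distribution is asymptotically determined by the absolute values of the entries.

\begin{theorem}\label{th:univ}
Assume~\eqref{eq:C1} and~\eqref{eq:C2}. If at least one of the sequences
$\E\F^{\W}$, $\E G^{\Sb}$, $\E G^{\V}$ is tight, then
$$
L(\F^{\W},G^{\Sb})+L(G^{\Sb},G^{\V})\toP0 .
$$
\end{theorem}

In contrast with the universality theorems of~\cite{GNT,MPP}, the profiles here are
random and may carry information about the signs of the entries. The proof rests on a
non-asymptotic bound.

\begin{theorem}\label{th:rate}
Let $\E(w_k|\fF_{k-1})=0$ and $|w_k|\le\eps\le1/2$ for all $k$. Let $J$ be an arbitrary
random set such that all row sums of $\Sb^J$ are at most one, and let $m$
solve~\eqref{eq:qve} with $\T=\Sb^J$. Then for $0<v=\im z\le1$
\begin{equation}\label{eq:rate1}
\frac1n\sum_{i=1}^n\E\big|[(\W^J-z\I)^{-1}]_{ii}-m_i(z)\big|
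\le\frac{C\eps\sqrt{\log(1/\eps)}}{v^6},
\end{equation}
and moreover
\begin{equation}\label{eq:rate2}
\E L(\F^{\W^J},G^{\Sb^J})\le C\eps^{1/14}.
\end{equation}
Here $C$ is an absolute constant.
\end{theorem}

We do not claim that these exponents are optimal.

\begin{example}
A player builds a $d$-regular graph on $n$ vertices edge by edge. Each new edge gets
the weight $\pm d^{-1/2}$ by a fair coin toss, and the player sees all previous signs
before choosing the next edge. Later edges may reveal earlier signs,
so~\eqref{eq:gnt1} may fail, and one cannot condition on the graph.
By~\eqref{eq:rate2} the weighted adjacency matrix satisfies
$\E\sup_x|\F^{\W}(x)-G(x)|\le Cd^{-1/28}$ for every $n$ and every strategy.
\end{example}

The last ingredient is deterministic. Put
$$
\psi(t)=\frac{1-t^2}{(1+t^2)^2}-\frac{1+2\sqrt5}{5(1+t^2)}+\frac25 .
$$

\begin{theorem}\label{th:prof}
We have $\int\psi\,dG=0$, and every profile $\T$ satisfies
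$$
\rho(\T)^3\le C\int\psi\,dG^{\T}.
$$
Conversely, if $\rho(\T)\to0$ along a sequence of profiles of arbitrary sizes, then
$L(G^{\T},G)\to0$.
\end{theorem}

Theorem~\ref{th:main} follows from Theorems~\ref{th:univ} and~\ref{th:prof}. Clearly
(b) implies (a). If (a) holds, Theorem~\ref{th:univ} shows that $\E G^{\Sb}$ and
$\E G^{\V}$ converge weakly to $G$. Since $\psi$ is bounded and continuous,
$\E\rho(\Sb)^3$ and $\E\rho(\V)^3$ tend to zero, which gives (c) and (d). If (c) holds,
then $L(G^{\Sb},G)\toP0$. Hence $\E G^{\Sb}$ is tight and $L(\F^{\W},G)\toP0$. This is
(b), because $G$ is Lipschitz. In the same way (d) implies (b).

Sections~2, 3 and~4 contain the proofs of Theorems~\ref{th:rate}, \ref{th:univ}
and~\ref{th:prof}. Two known ideas enter Section~2. The first is that adding a
discrete random variable to a filtration creates a drift controlled by its entropy,
see Yor~\cite{Yor} and Ankirchner, Dereich and Imkeller~\cite{ADI}. We use it to make
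the solution of~\eqref{eq:qve} known at time zero. The second is the method of
characteristics, in which the spectral parameter moves so as to cancel the drift of
the resolvent, see von Soosten and Warzel~\cite{SW}. We use a discrete version with a
matrix parameter, in which the resolvent is an exact martingale.

Below $C$ denotes absolute constants. We write $\|\A\|$, $\|\A\|_2$ and $\|\A\|_*$ for
the operator, Hilbert--Schmidt and nuclear norms, and $|\A|_1=\sum_{i,j}|A_{ij}|$.
Recall that $\sum_i|A_{ii}|\le\|\A\|_*\le|\A|_1$ and $\|\A\B\|_*\le\|\A\|_2\|\B\|_2$.
Norms of vectors, rows and columns are Euclidean unless stated otherwise. The symmetric
matrix $\EE_k$ has ones in the positions given by $e_k$ and zeros elsewhere, so that
$\W=\sum_kw_k\EE_k$.

\section{Proof of Theorem~\ref{th:rate}}

Fix $z$ and put $\delta=\eps\sqrt{\log(1/\eps)}$. The left hand side
of~\eqref{eq:rate1} is at most $2/v$, so in proving~\eqref{eq:rate1} we may assume that
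$\eps\le v/16$. Put $u_k=w_k\one(e_k\subset J)$. Then $\W^J=\sum_ku_k\EE_k$,
$\Sb^J=\sum_ku_k^2\EE_k$ and $\sum_ku_k^2\le n$.

\subsection{Enlargement of the filtration}

\begin{lemma}\label{l:ent}
Let $\E(w_k|\fF_{k-1})=0$ and $|w_k|\le\eps$. If a random variable $\xi$ takes at most
$K$ values, then
$$
\E\sum_{k=1}^N\big|\E(w_k|\fF_{k-1}\vee\sigma(\xi))\big|^2\le2\eps^2\log K .
$$
\end{lemma}

\begin{proof}
The $k$th conditional expectation has the form $\beta_k(\xi)$, where for each value $x$
the variable $\beta_k(x)$ is bounded and $\fF_{k-1}$-measurable. Put
$$
Q(x)=\eps^{-2}\sum_k\Big(\beta_k(x)w_k-\frac12\beta_k(x)^2\Big).
$$
Hoeffding's bound $\E(e^{tw_k}|\fF_{k-1})\le e^{t^2\eps^2/2}$ gives
$\E e^{Q(x)}\le1$. Hence $\E e^{Q(\xi)}\le K$, and $\E Q(\xi)\le\log K$ by Jensen's
inequality. Finally $\E\beta_k(\xi)w_k=\E\beta_k(\xi)^2$, so that
$\E Q(\xi)=\frac12\eps^{-2}\E\sum_k\beta_k(\xi)^2$.
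\end{proof}

The coordinates of $\Sb^Jm$ have modulus at most $1/v$ and nonnegative imaginary part.
Round their real and imaginary parts towards zero to multiples of $\eps$. This gives a
random vector $\eta$ with
\begin{equation}\label{eq:eta}
\im\eta_i\ge0,\qquad|\eta_i-[\Sb^Jm]_i|\le2\eps .
\end{equation}
The pair $(J,\eta)$ takes at most $2^n(3/(\eps v))^{2n}$ values. Put
$$
\fG_k=\fF_k\vee\sigma(J,\eta),\qquad\tilde u_k=u_k-\E(u_k|\fG_{k-1}).
$$
Then $|\tilde u_k|\le2\eps$. The event $\{e_k\subset J\}$ belongs to $\fG_{k-1}$, so
Lemma~\ref{l:ent} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:drift}
\E\sum_k(\tilde u_k-u_k)^2\le Cn\delta^2,\qquad
\E\sum_k|\tilde u_k^2-u_k^2|\le Cn\delta .
\end{equation}

\subsection{The resolvent martingale}

For a complex symmetric matrix $\Z$ put
$$
h_i(\Z)=\im Z_{ii}-\sum_{j\ne i}|Z_{ij}|.
$$
If $\min_ih_i(\Z)\ge v/4$, then $\im\Z\ge(v/4)\I$ by Gershgorin's theorem. In this case
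$\|(\Y-\Z)^{-1}\|\le4/v$ for every real symmetric $\Y$.

We construct $\fG_k$-measurable matrices $\Y_k$ (real symmetric) and $\Z_k$ (complex
symmetric) with $\min_ih_i(\Z_k)\ge v/4$, and we set $\M_k=(\Y_k-\Z_k)^{-1}$. We start
from $\Y_0=0$ and $\Z_0=z\I+\diag(\eta)$. At step $k$ put
\begin{gather*}
\chi_k=\one\big(h_i(\Z_{k-1})>v/2\text{ for all }i\in e_k\big),\qquad
y_k=\chi_k\tilde u_k,\\
\T_k=\sum_{r\ge2}y_k^r(\EE_k\M_{k-1})^{r-1}\EE_k,\qquad
\Y_k=\Y_{k-1}+y_k\EE_k,\qquad\Z_k=\Z_{k-1}-\T_k .
\end{gather*}
Since $|y_k|\,\|\M_{k-1}\|\le8\eps/v\le1/2$, the series converges and
$\|\T_k\|\le32\eps^2/v\le v/8$. The matrix $\T_k$ is symmetric, is supported on
$e_k\times e_k$, and vanishes if $\chi_k=0$. Therefore $h_i$ changes only when it
exceeds $v/2$, and then by at most $v/4$. So the construction can be continued up to
$k=N$.

By the choice of $\T_k$,
$$
\M_k^{-1}=\M_{k-1}^{-1}+y_k\EE_k+\T_k=(\I-y_k\EE_k\M_{k-1})^{-1}\M_{k-1}^{-1},
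$$
that is,
\begin{equation}\label{eq:mart}
\M_k=\M_{k-1}-y_k\M_{k-1}\EE_k\M_{k-1}.
\end{equation}
Thus $(\M_k)$ is a $(\fG_k)$-martingale with $\|\M_k\|\le4/v$. Define
$$
M_{ij}^*=\max_k|[\M_k]_{ij}|,\qquad A_i=\sum_j(M_{ij}^*)^2,\qquad
d_i=\max_k|[\M_k]_{ii}-m_i|.
$$

\begin{lemma}\label{l:max}
For every $i$ we have $\E A_i^2\le Cv^{-4}$ and $\E d_i\le C\eps v^{-2}$.
\end{lemma}

\begin{proof}
For the first bound we use Garsia's argument~\cite{Gar}. Put
$A(k)=\sum_j\max_{l\le k}|[\M_l]_{ij}|^2$ and $A(-1)=0$. By the conditional form of
Doob's inequality,
$$
\E\big(A(N)-A(k-1)\,|\,\fG_k\big)
\le\sum_j\E\big(\max_{l\ge k}|[\M_l]_{ij}|^2\,|\,\fG_k\big)
\le4\E\big(\|\M_N\|^2\,|\,\fG_k\big)\le\frac{64}{v^2}.
$$
In particular $\E A(N)\le64v^{-2}$. Since $A(k)$ is nondecreasing,
$$
A(N)^2\le2\sum_{k=0}^N\big(A(k)-A(k-1)\big)\big(A(N)-A(k-1)\big).
$$
Conditioning the $k$th term on $\fG_k$ gives $\E A_i^2\le2(64v^{-2})^2$.

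If $e_k=\{a,b\}$, then by~\eqref{eq:mart} the $k$th increment of $[\M_k]_{ii}$ has
modulus at most $4\eps M_{ia}^*M_{ib}^*$. Each pair is exposed only once, so the
squared moduli of the increments add up to at most $16\eps^2A_i^2$. Doob's inequality
gives
$$
\E\max_k|[\M_k]_{ii}-[\M_0]_{ii}|^2\le C\eps^2v^{-4}.
$$
Finally $[\M_0]_{ii}=-1/(z+\eta_i)$ differs from $m_i$ by at most $2\eps v^{-2}$,
by~\eqref{eq:qve} and~\eqref{eq:eta}.
\end{proof}

\subsection{The terminal value of the martingale}

We now show that $\M_N$ is close to the resolvent of $\W^J$. Put
$$
\mathbf\Delta_k=\T_k-\chi_ku_k^2\diag(\EE_km),\qquad\Sigma=\sum_k|\mathbf\Delta_k|_1 .
$$
Let $e_k=\{a,b\}$ with $a\ne b$. The matrix $\EE_k\M_{k-1}\EE_k-\diag(\EE_km)$ has the
diagonal entries $[\M_{k-1}]_{bb}-m_b$ and $[\M_{k-1}]_{aa}-m_a$, and two off-diagonal
entries equal to $[\M_{k-1}]_{ab}$. The terms of $\T_k$ with $r\ge3$ have total norm at
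most $C\eps v^{-2}\tilde u_k^2$. Since $\eps\le v$, we get
$$
|\mathbf\Delta_k|_1\le u_k^2\big(d_a+d_b+2M_{ab}^*+C\eps v^{-2}\big)
+Cv^{-1}|\tilde u_k^2-u_k^2|,
$$
and the same bound holds if $a=b$. We have $\sum_jS^J_{ij}\le1$ and
$\sum_j(S_{ij}^J)^2\le\eps^2$, whence $\sum_jS^J_{ij}M_{ij}^*\le\eps A_i^{1/2}$.
Summing over $k$ and using Lemma~\ref{l:max} and~\eqref{eq:drift} we obtain
\begin{equation}\label{eq:Sigma}
\E\Sigma\le2\sum_i\E(d_i+\eps A_i^{1/2})+Cn\eps v^{-2}+Cn\delta v^{-1}
\le Cn\delta v^{-2}.
\end{equation}

With $\Sb'=\sum_k(1-\chi_k)u_k^2\EE_k$ we may write
\begin{equation}\label{eq:ZN}
\Z_N-z\I=\diag(\eta-\Sb^Jm)+\diag(\Sb'm)-\sum_k\mathbf\Delta_k .
\end{equation}
Let $J_*=\{i:h_i(\Z_N)\le v/2\}$. Once $h_i(\Z_k)\le v/2$, the $i$th row of $\Z_k$
never changes again. Hence $\chi_k=0$ is possible only if $e_k$ meets $J_*$. With
$\tilde\W=\sum_k\tilde u_k\EE_k$ this gives
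$$
|\Sb'|_1\le2|J_*|,\qquad\rank(\tilde\W-\Y_N)\le2|J_*|.
$$
In~\eqref{eq:ZN} the first term has entries of modulus at most $v/8$, and the second
has nonnegative imaginary part. So for $i\in J_*$ the $i$th row of
$\sum_k\mathbf\Delta_k$ has $\ell^1$-norm at least $v/4$. Consequently
$$
|J_*|\le4\Sigma/v,\qquad
|\Z_N-z\I|_1\le2\eps n+2|J_*|/v+\Sigma\le2\eps n+9\Sigma v^{-2}.
$$
We pass from $\W^J-z\I$ to $\tilde\W-z\I$, then to $\Y_N-z\I$, and then to
$\Y_N-\Z_N$. The resolvent identity gives
$$
\|(\W^J-z\I)^{-1}-\M_N\|_*\le\frac{\sqrt n\,\|\W^J-\tilde\W\|_2}{v^2}
+\frac{4|J_*|}v+\frac{4|\Z_N-z\I|_1}{v^2}.
$$
By~\eqref{eq:drift} and~\eqref{eq:Sigma} the right hand side has expectation at most
$Cn\delta v^{-6}$. Together with the bound on $\E d_i$ this proves~\eqref{eq:rate1}.

To prove~\eqref{eq:rate2}, convolve $\F^{\W^J}$ and $G^{\Sb^J}$ with the Cauchy law of
scale $v$. This moves each of them by at most $\sqrt v$ in the L\'evy distance. The
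resulting densities $f(t)$ and $g(t)$ are $\pi^{-1}$ times the imaginary parts of the
Stieltjes transforms at $t+\ii v$. Since $G^{\Sb^J}$ is supported in $[-2,2]$, the mass
of $g$ outside $[-3,3]$ is at most $v$. The total variation distance of the smoothed
laws is therefore $\int(g-f)_+\le v+\int_{-3}^3|f-g|$. By~\eqref{eq:rate1},
$$
\E L(\F^{\W^J},G^{\Sb^J})\le3\sqrt v+C\delta v^{-6},
$$
and the choice $v=\eps^{1/7}$ finishes the proof. \qed

\medskip
If the row sums of $\Sb^J$ are bounded by $K\ge1$ instead of one, we apply the theorem
to $K^{-1/2}\W$ and get
\begin{equation}\label{eq:rateK}
\E L(\F^{\W^J},G^{\Sb^J})\le C\sqrt K\,\eps^{1/14}.
\end{equation}

\section{Proof of Theorem~\ref{th:univ}}

\subsection{Perturbation of profiles}

\begin{lemma}\label{l:pert}
For real symmetric matrices $\A,\A'$, profiles $\T,\T'$ and any set $J$,
\begin{align*}
L(\F^{\A},\F^{\A'})&\le\frac{2|J^c|}n
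+\Big(\frac1n\sum_{i,j\in J}(A_{ij}-A'_{ij})^2\Big)^{1/3},\\
L(G^{\T},G^{\T'})&\le\frac{2|J^c|}n
+\Big(\frac1n\sum_{i,j\in J}\big(T_{ij}^{1/2}-(T'_{ij})^{1/2}\big)^2\Big)^{1/3}.
\end{align*}
\end{lemma}

\begin{proof}
The matrix $\A-\A'$ differs from $(\A-\A')^J$ by a matrix of rank at most $2|J^c|$. So
the first bound follows from the inequalities
$L(\F^{\A},\F^{\B})\le n^{-1}\rank(\A-\B)$ and
$L(\F^{\A},\F^{\B})^3\le n^{-1}\|\A-\B\|_2^2$,
see~\cite[Theorem~A.43, Corollary~A.41]{BS}.

For the second bound take a symmetric $nd\times nd$ matrix of independent fair signs,
split into blocks of size $d\times d$. Multiply the block $(i,j)$ by $(T_{ij}/d)^{1/2}$
to get $\A_d$, and by $(T'_{ij}/d)^{1/2}$ to get $\A'_d$. For the profile of squared
entries of $\A_d$, equation~\eqref{eq:qve} is solved by repeating $d$ times each
coordinate of the solution for $\T$. Hence~\eqref{eq:rateK} gives
$\E L(\F^{\A_d},G^{\T})\to0$ as $d\to\infty$, and likewise for $\A_d'$. Apply the first
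bound to $\A_d,\A_d'$ and let $d\to\infty$.
\end{proof}

\begin{lemma}\label{l:stab}
Let $m,m'$ solve~\eqref{eq:qve} for $\T,\T'$. If the row sums of $\T$ are at most $K$
and $v=\im z\ge\sqrt{2K}$, then
$$
\sum_i|m_i-m_i'|\le2v^{-2}\sum_i|[(\T-\T')m']_i| .
$$
\end{lemma}

\begin{proof}
Subtracting the two equations we get
$m_i-m_i'=m_im_i'[\T(m-m')+(\T-\T')m']_i$. Sum the moduli and use
$|m_im'_i|\le v^{-2}$ and the symmetry of $\T$.
\end{proof}

On the imaginary axis the solution of~\eqref{eq:qve} is purely imaginary. For $y>0$ put
$x_i(y)=y\im m_i(\ii y)\in(0,1]$. Then
\begin{equation}\label{eq:x}
\frac1{y^2}\sum_jx_iT_{ij}x_j=1-x_i,\qquad
\frac1n\sum_i(1-x_i)=\int\frac{t^2}{t^2+y^2}\,dG^{\T}(t).
\end{equation}
In particular the set $J=\{i:x_i\ge1/2\}$ satisfies
\begin{equation}\label{eq:goodset}
|J^c|\le2n\int\frac{t^2}{t^2+y^2}\,dG^{\T}(t),\qquad\max_i\sum_jT_{ij}^J\le4y^2 .
\end{equation}

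\subsection{Reduction to small entries}

By~\eqref{eq:C2} there are numbers $\tau_n\to0$, $\tau_n\le1/16$, such that
$p_k=\Pb(|w_k|>\tau_n|\fF_{k-1})$ satisfy $n^{-1}\sum_kp_k\toP0$. Put
$$
a_k=\E(w_k\one(|w_k|\le\tau_n)|\fF_{k-1}),\qquad w_k'=w_k\one(|w_k|\le\tau_n)-a_k,
$$
and let $\W',\Sb',\V'$ correspond to the $w_k'$. The variable $a_k$ differs from the
conditional mean in~\eqref{eq:C1} by at most $p_k$, so $n^{-1}\sum_ka_k^2\toP0$. The
number $\nu$ of steps with $|w_k|>\tau_n$ satisfies $\E\exp(\nu-2\sum_kp_k)\le1$, so
$\nu/n\toP0$.

Let $J$ consist of the indices which belong to none of these $\nu$ pairs. Then
$$
|J^c|\le2\nu,\qquad\|(\W-\W')^J\|_2^2\le2\sum_ka_k^2,\qquad
|\V-\V'|_1\le2\sum_k(p_k+a_k^2).
$$
By Lemma~\ref{l:pert} and the inequality $(\sqrt s-\sqrt t)^2\le|s-t|$, the distances
$L(\F^{\W},\F^{\W'})$, $L(G^{\Sb},G^{\Sb'})$ and $L(G^{\V},G^{\V'})$ tend to zero in
probability. Hence we may replace $\W$ by $\W'$. For the rest of the section we assume
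that
$$
\E(w_k|\fF_{k-1})=0,\qquad|w_k|\le\eps=\eps_n\le1/8,\qquad\eps_n\to0 .
$$

\subsection{The case of a tight profile}\label{s:tightprof}

For a real matrix put $\|\A\|_\square=\max a^T\A b$, where $a,b$ range over
$\{-1,1\}^n$.

\begin{lemma}\label{l:cut}
With probability at least $1-(5e^{-2})^n$, all sets $J$ satisfy
$$
\|(\Sb-\V)^J\|_\square\le\eps(2n+4|\V^J|_1).
$$
\end{lemma}

\begin{proof}
Fix $J$ and $a,b\in\{-1,1\}^J$, extended by zeros. There are $5^n$ such triples. The
variables $t_k=\eps^{-1}(a^T\EE_kb)(w_k^2-V_{e_k})$ are martingale differences with
$|t_k|\le1$ and $\E(t_k^2|\fF_{k-1})\le4V_{e_k}\one(e_k\subset J)$. Since
$e^t\le1+t+t^2$ for $|t|\le1$,
$$
\E\exp\big(\eps^{-1}a^T(\Sb-\V)b-4|\V^J|_1\big)\le1 .
$$
Now use Markov's inequality at the level $e^{2n}$ and sum over the triples.
\end{proof}

On the event of Lemma~\ref{l:cut} each of the numbers $|\Sb^J|_1$, $|\V^J|_1$ is at
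most $n$ plus twice the other, as one sees by taking $a=b=(1,\dots,1)$.

Suppose that $\E G^{\Sb}$ or $\E G^{\V}$ is tight, and fix $\gamma\in(0,1)$.
By~\eqref{eq:goodset} there are a constant $K_0$ and random sets $J_0$ with
$\E|J_0^c|\le\gamma n$ such that one of the profiles $\Sb^{J_0}$, $\V^{J_0}$ has row
sums at most $K_0$. Put $K=(3K_0+1)/\gamma$. Remove from $J_0$ the indices whose row
sum in $\Sb^{J_0}+\V^{J_0}$ exceeds $K$, and call the remaining set $J$. On the event
of Lemma~\ref{l:cut} at most $\gamma n$ indices are removed. So
$\limsup_n\E|J^c|/n\le2\gamma$, and both $\Sb^J$ and $\V^J$ have row sums at most $K$.

By~\eqref{eq:rateK} we have $\E L(\F^{\W^J},G^{\Sb^J})\to0$. By Lemma~\ref{l:stab} the
Stieltjes transforms of $G^{\Sb^J}$ and $G^{\V^J}$ differ by at most
$4v^{-3}n^{-1}\|(\Sb-\V)^J\|_\square$ in the half-plane $v\ge\sqrt{2K}$. By
Lemma~\ref{l:cut} this tends to zero in probability, uniformly in the half-plane. The
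probability measures on $[-2\sqrt K,2\sqrt K]$ form a weakly compact set and are
determined by these transforms. Hence $L(G^{\Sb^J},G^{\V^J})\toP0$. Removing the
restriction to $J$ by Lemma~\ref{l:pert}, we get
$$
\limsup_n\E\big(L(\F^{\W},G^{\Sb})+L(G^{\Sb},G^{\V})\big)\le16\gamma .
$$
As $\gamma$ is arbitrary, Theorem~\ref{th:univ} is proved in this case.

\subsection{The case of a tight spectral distribution}

It remains to show that tightness of $\E\F^{\W}$ implies tightness of $\E G^{\Sb}$. We
have to exclude that a few large eigenvalues make many rows long. The next lemma does
this after rescaling the rows and columns.

\begin{lemma}\label{l:ui}
Let $\E(w_k|\fF_{k-1})=0$ and $|w_k|\le\eps\le1$. Let $\D=\diag(2^{-\ell_i})$, where the
$\ell_i$ are arbitrary random nonnegative integers such that all rows of $\D\W\D$ have
norm at most one. Then for every random orthogonal projection $\mathbf\Pi$
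$$
\frac1n\E\|\D\W\D\mathbf\Pi\|_2^2\le C\eps+C\Big(\frac1n\E\rank\mathbf\Pi\Big)^{1/2}.
$$
\end{lemma}

We first deduce the theorem. Fix $y\ge1$, let $x_i=x_i(y)$ correspond to the profile
$\Sb$, and choose $\ell_i$ with $x_i/4<4^{-\ell_i}\le x_i$. By~\eqref{eq:x} the squared
norm of the $i$th row of $\A=y^{-1}\D\W\D$ lies between $(1-x_i)/16$ and $1$. Write
$\W=\W_1+\W_2$, where $\W_2$ is the spectral part of $\W$ outside $[-\sqrt y,\sqrt y]$.
Let $\mathbf\Pi$ project onto the range of $\D\W_2\D$. Then
$\|\A(\I-\mathbf\Pi)\|\le y^{-1/2}$. By~\eqref{eq:x} and Lemma~\ref{l:ui}, applied to
$y^{-1}\W$,
$$
\frac1{16}\int\frac{t^2\,d\E G^{\Sb}(t)}{t^2+y^2}\le\frac1n\E\|\A\|_2^2
\le\frac1y+C\eps_n+C\Big(\int_{|t|>\sqrt y}d\E\F^{\W}(t)\Big)^{1/2}.
$$
If $\E\F^{\W}$ is tight, the right hand side tends to zero as $n\to\infty$ and then
$y\to\infty$. So $\E G^{\Sb}$ is tight, and Section~\ref{s:tightprof} applies.

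\begin{proof}[Proof of Lemma~\ref{l:ui}]
There is no bound on the number of values of $\D$, so we cannot add it to the
filtration at once. We add the level sets of $\ell$ one by one.

\emph{Step 1: a centering operation.} Let $(\fH_k)$ be a filtration with
$\fF_k\subset\fH_k$. Call a matrix $\HH$ \emph{admissible} for $(\fH_k)$ if its rows and
columns have norm at most one and $H_{ij}=c_{ij}W_{ij}$, where the $c_{ij}\in[0,1]$ are
$\fH_0$-measurable and $c_{ij}c_{ji}=0$. At step $k$ at most one entry with
$c_{ij}\ne0$ is exposed, and its position is $\fH_{k-1}$-measurable. The \emph{drift}
$\B$ of $\HH$ has in this position the conditional mean of that entry given
$\fH_{k-1}$, and $B_{ij}=0$ whenever $c_{ij}=0$.

Expose the entries of $\HH-\B$ in turn. Replace an entry by zero if the previously
exposed part of its row or of its column in $\HH-\B$ has norm greater than $2$. Denote
the result by $\tilde\HH$. Its entries are $(\fH_k)$-martingale differences, they
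satisfy $|\tilde H_{ij}|\le2\eps c_{ij}$, and its rows and columns have norm at
most~$3$. If a row or column of $\HH-\B$ has norm greater than $2$, this norm is at
most twice that of the same row or column of $\B$. Hence
$\|\HH-\B-\tilde\HH\|_2^2\le8\|\B\|_2^2$, and
\begin{equation}\label{eq:center}
\|\HH-\tilde\HH\|_2\le4\|\B\|_2 .
\end{equation}

\emph{Step 2: decomposition into levels.} Put $Y_{ij}=[\D\W\D]_{ij}$ if
$(\ell_j,j)<(\ell_i,i)$ lexicographically, and $Y_{ij}=0$ otherwise. Then
$\D\W\D-\Y-\Y^T$ is a diagonal matrix of norm at most $\eps$. Let $\PP_p$ and
$\PP_{\le p}$ be the coordinate projections onto $\{i:\ell_i=p\}$ and
$\{i:\ell_i\le p\}$, and put
$$
\Y_p=\PP_p\Y,\qquad\fG_k^p=\fF_k\vee\sigma(\PP_0,\dots,\PP_p).
$$
The matrix $\Y_p$ is admissible for $(\fG_k^p)$, with coefficients at most $2^{-p}$.
Let $\B_p$ be its drift and $\tilde\Y_p=\PP_p\tilde\Y_p\PP_{\le p}$ its centered
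version. The tuple $(\PP_0,\dots,\PP_p)$ takes at most $(p+2)^n$ values, so
Lemma~\ref{l:ent} gives
$$
\E\|\B_p\|_2^2\le2\cdot4^{-p}\eps^2n\log(p+2)\le C2^{-p}\eps^2n .
$$

For $q\le p$ the $i$th row of $\Y_p\PP_{\le q}$, viewed as a matrix with one nonzero
row, is admissible for the filtration
$$
\fH_k^{ipq}=\fG_k^q\vee\sigma(\{\ell_i=p\})\subset\fG_k^p .
$$
Center each row in its own filtration, and let $\U_{pq}=\PP_p\U_{pq}$ be the matrix
formed by the centered rows. By Jensen's inequality the drift of the $i$th row has
expected squared norm at most that of the $i$th row of $\B_p$. So~\eqref{eq:center}
gives
\begin{equation}\label{eq:levels}
\E\|\Y_p-\tilde\Y_p\|_2^2+\E\|\Y_p\PP_{\le q}-\U_{pq}\|_2^2\le C2^{-p}\eps^2n .
\end{equation}
Put $\tilde\Y=\sum_p\tilde\Y_p$, so that $\|\tilde\Y\|_2^2\le9n$, and
$$
\mathbf\Gamma=\sum_{q\le p}\U_{pq}\tilde\Y_q^T+\sum_{q<p}\tilde\Y_q\U_{pq}^T .
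$$
We compare $\Y\Y^T$ with $\tilde\Y\tilde\Y^T$, and then each block
$\tilde\Y_p\tilde\Y_q^T=\tilde\Y_p\PP_{\le q}\tilde\Y_q^T$, $q\le p$, with
$\U_{pq}\tilde\Y_q^T$. By~\eqref{eq:levels},
\begin{equation}\label{eq:nuc}
\E\|\Y\Y^T-\mathbf\Gamma\|_*\le C\eps n\sum_{p\ge0}(p+1)2^{-p/2}\le C\eps n .
\end{equation}

\emph{Step 3: the bound $\E\|\mathbf\Gamma\|_2^2\le Cn$.} Fix $i$ and $q\le p$. Let $u$
be the $i$th row of $\U_{pq}$, written as a column, and let $\HH$ be $\tilde\Y_q$ with
its $i$th row replaced by zeros. Let $\kappa_{qj}\le9$ be the squared norm of the $j$th
column of $\tilde\Y_q$, and put $\Theta_{ipq}=\sum_ju_j^2\kappa_{qj}$. For $a\ne i$ the
entries $H_{aj}$ and $u_j$ are exposed at different steps. So $\HH u=\alpha+\beta$,
where $\alpha$ collects the products $H_{aj}u_j$ in which $u_j$ is exposed later, and
$\beta$ collects the others.

The vector $\alpha$ is the terminal value of an $(\fH_k^{ipq})$-martingale. When $u_j$
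is exposed, the increment is $u_j$ times the previously exposed part of the $j$th
column of $\HH$. Therefore $\E\|\alpha\|^2\le\E\Theta_{ipq}$.

The $\sigma$-algebras $\fH^{ipq}_k$ and $\fG^q_k$ have the same trace on
$\{\ell_i=p\}$, and $u$ vanishes off this event. Hence $u=u'\one(\ell_i=p)$, where the
entries of $u'$, exposed at the same steps, are adapted to $(\fG_k^q)$. We may assume
that $|u_j'|\le2^{1-p}\eps$ and $\|u'\|\le3$ everywhere. Indeed, we can replace by zero
each entry which would violate these bounds at the step when it is exposed, and this
changes nothing on $\{\ell_i=p\}$.

Define $\beta'$ as $\beta$, with $u'$ in place of $u$. It is the terminal value of a
$(\fG_k^q)$-martingale $\beta'(k)$. When $H_{aj}$ is exposed, only the coordinate $a$
changes, by $H_{aj}u_j'$ or by zero. Thus
$$
\|\beta'\|^2\le\sum_j(u_j')^2\kappa_{qj}+2\Xi,\qquad
\Xi=\sum_k\beta'(k-1)^T\big(\beta'(k)-\beta'(k-1)\big).
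$$
Here $\Xi$ is a sum of martingale differences, so $\E\|\beta'\|^2\le81$. By
orthogonality and Doob's inequality,
$$
\E\Xi^2\le\E\sum_a\max_k\beta'_a(k)^2\sum_jH_{aj}^2(u_j')^2
\le C4^{-p}\eps^2\E\|\beta'\|^2\le C4^{-p}\eps^2 .
$$
Since $\beta=\beta'\one(\ell_i=p)$, we have $\|\beta\|^2\le\Theta_{ipq}+2|\Xi|$.
Altogether
\begin{equation}\label{eq:Hu}
\E\|\HH u\|^2\le4\E\Theta_{ipq}+C2^{-p}\eps .
\end{equation}
The columns of $\Y$ have norm at most one, and
$\sum_{q,j}\kappa_{qj}=\|\tilde\Y\|_2^2$. Therefore
$$
\sum_i\sum_{q\le p}\Theta_{ipq}\le2\|\tilde\Y\|_2^2
+18\sum_{q\le p}\|\Y_p\PP_{\le q}-\U_{pq}\|_2^2,
$$
which has expectation at most $Cn$ by~\eqref{eq:levels}. The vector $\HH u$ is the
$i$th row of $\U_{pq}\tilde\Y_q^T$ without its diagonal entry. That entry vanishes
unless $p=q=\ell_i$, and has modulus at most $9$. The summands of $\mathbf\Gamma$
occupy disjoint blocks. So summing~\eqref{eq:Hu} over $i$ and $q\le p$ gives
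$\E\|\mathbf\Gamma\|_2^2\le Cn$.

\emph{Step 4: conclusion.} Let $r=\rank\mathbf\Pi$. Both $\|\Y\mathbf\Pi\|_2^2$ and
$\|\Y^T\mathbf\Pi\|_2^2$ are bounded by the sum of the $r$ largest eigenvalues of
$\Y\Y^T$. Hence
$$
\|\D\W\D\mathbf\Pi\|_2^2\le3\eps^2n+6\|\Y\Y^T-\mathbf\Gamma\|_*
+6\sqrt r\,\|\mathbf\Gamma\|_2 .
$$
Take expectations and use~\eqref{eq:nuc}, Step~3 and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{th:prof}}

Put $\mu_i(y)=\im m_i(\ii y)$, so that $y\mu_i+\mu_i[\T\mu]_i=1$. Let $x_i=\mu_i(1)$ and
$P_{ij}=x_iT_{ij}x_j$. Write $\mathbf1=(1,\dots,1)^T$ and
$\langle a,b\rangle=n^{-1}\sum_ia_ib_i$. The matrix $\PP$ is a profile with
$\PP\mathbf1=\mathbf1-x$. Hence $\|\PP\|<1$, and the spectrum of $\I+\PP$ lies in
$(0,2)$.

Differentiating the equation at $y=1$, we find that $g_i=-\mu_i'(1)/x_i$ satisfy
$(\I+\PP)g=x$. Since $\langle\mu(y),\mathbf1\rangle=\int y(t^2+y^2)^{-1}dG^{\T}(t)$,
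$$
\langle x,\mathbf1\rangle=\int\frac{dG^{\T}(t)}{1+t^2},\qquad
\langle x,g\rangle=\int\frac{1-t^2}{(1+t^2)^2}\,dG^{\T}(t).
$$
Put $c=1/\sqrt5$, $x_*=2c/(1+c)=(\sqrt5-1)/2$ and
$$
f=x-c(\I+\PP)\mathbf1=(1+c)(x-x_*\mathbf1).
$$
Then
\begin{equation}\label{eq:psi}
\langle f,(\I+\PP)^{-1}f\rangle
=\langle x,g\rangle-2c\langle x,\mathbf1\rangle+c^2(2-\langle x,\mathbf1\rangle)
=\int\psi\,dG^{\T}.
\end{equation}
For $\T=\I$ we have $G^{\T}=G$ and $x=x_*\mathbf1$, because $x_*^2=1-x_*$. In this case
$f=0$, and so $\int\psi\,dG=0$.

In general the left hand side of~\eqref{eq:psi} is at least
$\frac12\langle f,f\rangle$, and therefore
$$
\frac1n\sum_i(x_i-x_*)^2\le\theta^3,\qquad\text{where }
\theta=\Big(2\int\psi\,dG^{\T}\Big)^{1/3}.
$$
Since $\rho\le1$, we may assume that $\theta\le1/10$. The set
$J=\{i:|x_i-x_*|\le\theta\}$ has $|J^c|\le\theta n$. For $i,j\in J$ we have
$|T_{ij}-x_*^{-2}P_{ij}|\le C\theta P_{ij}$. For $i\in J$ we also have
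$|\sum_jP_{ij}-x_*^2|=|x_i-x_*|\le\theta$. It follows that
$$
\sum_{i\in J}\Big|\sum_{j\in J}T_{ij}-1\Big|
\le C\theta n+C\sum_{j\notin J}\sum_iP_{ij}\le C\theta n+C|J^c|.
$$
Thus $\rho(\T)\le C\theta$, which is the required inequality.

For the converse write $\rho=\rho(\T)$, and let $J_0$ attain the minimum in its
definition. Then $|J_0^c|\le n\rho$, and the row sums $r_i$ of $\T^{J_0}$ satisfy
$\sum_{i=1}^n|r_i-1|=n\rho$. At most $n\rho$ of them exceed $2$, and these add up to at
most $2n\rho$. Removing the corresponding indices from $J_0$ we get a set $J$ with
$$
|J^c|\le2n\rho,\qquad\max_i\sum_jT^J_{ij}\le2,\qquad
\sum_{i=1}^n\Big|\sum_jT_{ij}^J-1\Big|\le5n\rho .
$$
Apply Lemma~\ref{l:stab} to the profiles $\T^J$ and $\I$. For the second profile every
coordinate of the solution is the Stieltjes transform of $G$. So for $v\ge2$ the
Stieltjes transforms of $G^{\T^J}$ and $G$ differ by at most $10\rho v^{-3}$. Hence
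$L(G^{\T^J},G)\to0$ as $\rho\to0$. Finally $L(G^{\T},G^{\T^J})\le4\rho$ by
Lemma~\ref{l:pert}. This proves Theorem~\ref{th:prof}, and with it
Theorems~\ref{th:main} and~\ref{th:lind}. \qed

\end{document}
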